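# A short proof of Sobaje's monotonicity theorem for Steinberg quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobaje proved that if a Weyl-invariant character has Weyl-positive product with every χ((p−1)ρ+pλ), then its orbit multiplicities are monotone for the strong linkage order. The existing proof depends on the theorem that strongly linked dominant weights can be joined by a chain of reflections inside the dominant chamber. We give a complete proof in three short steps that needs no such result. The new idea is to replace the multiplicity function by its maximum over translates by p times the positive root cone.

## 1. The theorem

Let Φ be a reduced root system with positive roots Φ⁺, Weyl group W and invariant inner product ( , ). Let X be the weight lattice and X⁺ the set of dominant weights. Let ρ be the sum of the fundamental weights. Let Q⁺ be the set of nonnegative integer combinations of simple roots, so that x ≤ y means y−x ∈ Q⁺.

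The group ring ℤ[X] has basis e(x), x ∈ X. The Weyl characters are

$$\chi(\lambda)=\frac{A(\lambda+\rho)}{A(\rho)}\quad(\lambda\in X^+),\qquad\text{where}\quad A(x)=\sum_{w\in W}\det(w)\,e(wx).$$

Fix an integer p ≥ 1. For x, y ∈ X, write x → y if

$$y=s_\alpha x+m\alpha\quad\text{for some }\alpha\in\Phi^+\text{ and }m\in p\mathbb Z\text{ with }\langle x,\alpha^\vee\rangle\le m. \tag{1}$$

Thus y is an affine reflection of x, and x ≤ y. By definition, the strong linkage relation μ−ρ ↑ ν−ρ means that there is a chain μ → ⋯ → ν in X, possibly of length zero. The intermediate weights need not be dominant.

**Theorem.** *Let $\eta=\sum_{x\in X}c(x)e(x)\in\mathbb Z[X]^W$. Suppose that χ((p−1)ρ+pλ)η is a nonnegative combination of Weyl characters for every λ ∈ X⁺. Let μ ∈ X⁺ and ν ∈ X. Then c(μ) ≥ c(ν) in each of the following cases:*

* *(a) ν−μ ∈ pQ⁺;*
* *(b) μ−ρ ↑ ν−ρ.*

For dominant μ, the number c(μ) is the coefficient in η of the orbit sum of μ. So the theorem contains both parts of Sobaje's main theorem [S2, Theorem 3.3.1]. His part (1) is (a) with p = 1 and ν dominant. His part (2) is (b) with p prime and ν dominant.

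## 2. Earlier proofs and what is new

**Earlier results.** The main example is the Steinberg quotient

$$t(\lambda)=\operatorname{ch}T((p-1)\rho+\lambda)\big/\chi((p-1)\rho)$$

of an indecomposable tilting character in characteristic p. For restricted λ and p ≥ 2h−2, where h is the Coxeter number, its monotonicity goes back to Ye [Y1] for regular weights and to Doty and Sullivan [DS] in general. Sobaje removed the bound on p in [S1]. He then isolated the statement about formal characters in [S2], where he notes that the case p = 1 is a known property of weight multiplicities.

In 2026, Achar and Sobaje [AS] gave a geometric proof of the monotonicity of t(λ), using parity sheaves and Smith–Treumann localization. That proof assumes that p is good, and it concerns t(λ) rather than an arbitrary η.

The simplest proof known to me is the one in [S1, S2]. It has two parts.

1. **One reflection.** Brauer's formula is applied to a weight far from all walls but one, and the resulting Euler characteristics are rewritten as Weyl characters. This gives c(x) ≥ c(y) when x → y and both weights are dominant.
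2. **Reduction to one reflection.** This uses the *dominant chain theorem*: if two dominant weights are joined by a chain of steps (1), then they are joined by such a chain of dominant weights.

The dominant chain theorem is quoted from Andersen in [S1, Proposition 2.3.1]. It enters [S2] when a minimal relation is taken to be a single reflection. Its alcove form is a theorem of Ye [Y2] and Wang [W], and Wang's proof is the subject of [GHS, Appendix A]. For the dominance order, [S2] instead uses Stembridge's theorem that covering pairs of dominant weights differ by a root [St, Theorem 2.6].

One cannot just omit the reduction, because c is not monotone along arbitrary chains. For example, η = 1 satisfies the hypothesis and −pα → 0 for α ∈ Φ⁺, but c(−pα) = 0 < 1 = c(0).

**What is new.** We keep the given chain and change the function. Define

$$F(x)=\max_{\tau\in pQ^+}c(x+\tau).$$

We show that F agrees with c on dominant weights and is monotone along *every* step (1). Each assertion takes a few lines. This removes the dominant chain theorem and Stembridge's theorem from the proof. Brauer's formula and the straightening lemmas of [S2, §3.2] are not needed either, and one argument covers both parts of the theorem.

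The choice of a weight far from all walls but one, in Step 1, is the idea of Ye and Sobaje. I shorten its use by reading off the coefficient of a single monomial. Step 2 adapts the classical argument for saturated sets of weights [H, §13.4, Lemma B]. To my knowledge, the use of F and Step 3 are new.

**What is assumed.** The proof uses only the definitions above and three textbook facts [H, §§10.3, 13.2]:

* Every root is W-conjugate to a simple root.
* Every W-orbit in X contains exactly one dominant weight.
* The stabilizer of a dominant weight is generated by the simple reflections that fix it.

## 3. Proof

The function c is W-invariant and has finite support. In particular it takes finitely many values, so the maximum defining F exists.

### Step 1. An inequality along roots

*For z ∈ X, α ∈ Φ and k a positive multiple of p,*

$$\langle z,\alpha^\vee\rangle\ge -k\quad\Longrightarrow\quad c(z+k\alpha)\le c(z). \tag{2}$$

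By W-invariance we may assume that α is simple. Let ϖ be its fundamental weight, and put

$$a=k\varpi+N(\rho-\varpi),$$

where N is a large multiple of p. Then a = p(λ+ρ) for some λ ∈ X⁺. Also a+z is dominant, because ⟨a+z, α^∨⟩ = k+⟨z, α^∨⟩ ≥ 0 and N is large.

Multiplying the hypothesis by A(ρ) shows that A(a)η is a nonnegative combination of the A(ξ+ρ), ξ ∈ X⁺. The only dominant weight occurring in A(ξ+ρ) is ξ+ρ, and it has coefficient 1. So the coefficient of e(a+z) in A(a)η is nonnegative:

$$\sum_{w\in W}\det(w)\,c(z+a-wa)\ \ge\ 0.$$

The stabilizer of ρ−ϖ is $\{1,s_\alpha\}$. For every other w, the vector a−wa tends to infinity with N, so the corresponding term vanishes for large N. Since $a-s_\alpha a=k\alpha$, what remains is c(z)−c(z+kα) ≥ 0.

### Step 2. If μ is dominant, then F(μ) = c(μ)

Choose $\tau=p\sum_{\beta\text{ simple}}n_\beta\beta\in pQ^+$ with c(μ+τ) = F(μ) and with $\sum n_\beta$ as small as possible. Suppose that τ ≠ 0. Since

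$$0<(\tau,\tau)=p\sum_\beta n_\beta(\tau,\beta),$$

some simple root α has $n_\alpha>0$ and ⟨τ, α^∨⟩ > 0. The latter number is a multiple of p, so it is at least p. As μ is dominant,

$$\langle\mu+\tau-p\alpha,\alpha^\vee\rangle\ \ge\ 0+p-2p\ =\ -p.$$

Now (2) with k = p gives c(μ+τ) ≤ c(μ+τ−pα). Since τ−pα ∈ pQ⁺, this contradicts the choice of τ. Hence τ = 0.

### Step 3. If x → y, then F(y) ≤ F(x)

Let α and m be as in (1). Choose τ ∈ pQ⁺ with F(y) = c(y+τ), and put k = m+⟨τ, α^∨⟩ ∈ pℤ. Then

$$s_\alpha(y+\tau)=(x-m\alpha)+(\tau-\langle\tau,\alpha^\vee\rangle\alpha)=x+\tau-k\alpha,$$

so F(y) = c(x+τ−kα) by W-invariance.

* If k ≤ 0, then τ−kα ∈ pQ⁺. So c(x+τ−kα) ≤ F(x) by the definition of F.
* If k > 0, note that ⟨x+τ, α^∨⟩ ≤ k by (1). So (2), applied to the root −α, gives c(x+τ−kα) ≤ c(x+τ) ≤ F(x).

### Conclusion

In case (a), c(ν) ≤ F(μ) by the definition of F. In case (b), applying Step 3 along a chain μ → ⋯ → ν gives c(ν) ≤ F(ν) ≤ F(μ). In both cases F(μ) = c(μ) by Step 2. ∎

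## 4. The application to tilting modules

For completeness, we recall from [S2, §3.1] why t(λ) satisfies the hypothesis. Nothing in this section is new or was used above.

Let G be a simple, simply connected algebraic group in characteristic p, with Steinberg module St and induced modules ∇(γ). For λ, γ ∈ X⁺, the module $T((p-1)\rho+\lambda)\otimes\nabla(\gamma)^{(1)}$ has character χ((p−1)ρ+pγ)t(λ). It is a direct summand of

$$T(\lambda)\otimes\mathrm{St}\otimes\nabla(\gamma)^{(1)}\cong T(\lambda)\otimes\nabla((p-1)\rho+p\gamma),$$

where the isomorphism is the Andersen–Haboush theorem [J, II.3.19]. Tensor products and direct summands of modules with good filtrations have good filtrations [J, II.4.21, II.4.16]. So this character is a nonnegative combination of Weyl characters.

The theorem therefore applies to t(λ) for every prime p and every dominant λ. It applies equally to the quantum Steinberg quotients, for which the hypothesis is checked in [S2, §3.5].
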